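\documentclass[12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\p}{\partial}
\newcommand{\inter}{\mathrm{int}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\pair}[1]{\left\langle #1 \right\rangle}
\newcommand{\norm}[1]{\left\|#1 \right\|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title[The convergence rate of time reversal]{The exact high frequency convergence rate of time reversal with stabilizing boundary conditions}
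\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the time reversal iteration of Chervova and Oksanen for photoacoustic tomography with data on a part of a reflecting boundary. We bound the essential norm of its error operator by an explicit attenuation factor along generalized geodesics. If these have only finite order contacts with the boundary then, under mild assumptions on the detector and the source region, the bound is an equality for all but countably many measurement times. This gives the sharp threshold time for exponential convergence. We also show that Lipschitz stability of the inverse problem does not imply exponential convergence, and that in a ball, at the threshold time, the convergence is exponential if and only if the dimension is odd.
\end{abstract}
\maketitle

\section{Introduction}

In photoacoustic tomography a light pulse generates an initial pressure $w_0$ inside a specimen, and $w_0$ is to be computed from the resulting sound wave. Array detectors reflect this wave. If the sound speed in the domain $\Omega$ is $c_0$, the pressure therefore solves
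\begin{align*}
\begin{cases}
\p_t^2 w - c_0^2 \Delta w = 0, &\text{in $(0,T) \times \Omega$},\\
\p_\nu w = 0, &\text{in $(0,T) \times \p\Omega$},\\
w|_{t=0} = w_0,\ \p_t w|_{t=0} = 0, &\text{in $\Omega$}.
\end{cases}
\end{align*}
The detectors cover a set $\Gamma \subset \p\Omega$, and $w_0$ is supported in a known compact set $K \subset \Omega$. The inverse problem reads:
\begin{itemize}
\item[(P)] Find $w_0$ from the trace of $w$ on $(0,T) \times \Gamma$.
\end{itemize}

Chervova and Oksanen \cite{CO} solve (P) by running the wave equation back and forth in time, with a boundary feedback that drives the solution towards the data. The error after $j$ steps is given by the $j$th power of an operator $R$. Their main result \cite[Th.~2]{CO} states that $\norm{R} < 1$ if every geodesic from $K$ reaches $\Gamma$ transversally at some time in $(-T,T)$, without meeting the boundary earlier. This condition is not necessary, and the proof gives no information on the size of $R$.

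In this paper we compute the essential norm of $R$, that is, the rate of convergence once finitely many modes are set aside. It is the largest fraction of energy that survives along a ray from $K$, averaged over the two time directions. Rays may reflect, graze and glide, on $\Gamma$ as well as outside it. The upper bound holds on every smooth manifold. The matching lower bound is proved when the rays have no contacts of infinite order with the boundary.

It follows that there is a geometric time $T_*$ above which the convergence is exponential and below which it is not. One could hope for two stronger statements: that the convergence is exponential whenever (P) is Lipschitz stable, and that the rays also decide the case $T = T_*$. We disprove the first. As for the second, we show that in a Euclidean ball, where the ray geometry is the same in all dimensions, the answer at $T=T_*$ depends on the parity of the dimension.

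\subsection{Previous literature}

Back and forth nudging was introduced in \cite{AB} and studied abstractly in \cite{Haine, RTW}. For iterative time reversal in photoacoustics, see \cite{SU} in free space and \cite{AM, NK, Pal, SY} in the presence of walls. In particular, \cite{NK} uses the same feedback as \cite{CO} and obtains a contraction under the geometric control condition of Bardos, Lebeau and Rauch \cite{BLR}. Our condition (GVC) below is a two-sided form of that condition, localized to $K$, and its sufficiency should be seen as a variant of \cite{BLR}. Necessity of geometric control for the Dirichlet problem is due to \cite{BG}. Our main contribution is the rate.

Decay rates were expressed in terms of rays by Lebeau \cite{Leb} for interior damping. The closest works to ours are those of Koch and Tataru \cite{KT} and Galkowski \cite{Gal}, which locate the high frequency spectrum by means of reflection coefficients for strictly positive boundary damping. For partial data the damping coefficient typically goes to zero at the edge of $\Gamma$. The uniform Lopatinskii condition then fails, and the reflection coefficient has no limit at the glancing directions over the edge. We know of no earlier formula for the rate that allows this. The weakness of boundary damping near glancing directions is also the mechanism behind the slow decay in \cite{Wang}.

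We use the microlocal defect measures of \cite{Ger, Tar}. Their behaviour at a boundary is studied in \cite{BL, GL}, for impedance conditions in \cite{GLS}, and for mixed conditions in \cite{CR}. The commutator identities in Section \ref{sec_measures} follow this tradition, and Lemma \ref{lem_creep} is the analogue of a fact known in those settings. Since the damping degenerates, we prove the boundary statements that we need. They are combined with the superposition principle for the continuity equation \cite{AGS}. The parity result rests on the exterior energy estimates of \cite{CKS, DKM}.

\section{Statement of the results}

Let $(M,g)$ be a smooth, connected and complete Riemannian manifold of dimension $n \ge 2$ with nonempty boundary and outward unit normal $\nu$. Let $\mu > 0$ be a smooth weight, and write $\Box u = \p_t^2 u - \mu^{-1}\Div(\mu \nabla u)$. Integrals over $M$ and $\p M$ are taken with respect to the Riemannian measures multiplied by $\mu$. We fix a compact set $K \subset M^\inter$ and a non-negative $\chi \in C_0^\infty(\p M)$, and put $\Gamma = \{\chi > 0\}$. The space $\HH(K)$ consists of the pairs $U_0 = (u_0,u_1) \in H^1(M) \times L^2(M)$ supported in $K$, with the norm
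$$
\norm{U_0}_*^2 = \frac12 \int_M |\nabla u_0|^2 + |u_1|^2.
$$
For a wave $u$ we write $U(t) = (u(t), \p_t u(t))$, and similarly with other letters.

Given $V_0 \in \HH(K)$, let $v$ solve $\Box v = 0$, $\p_\nu v = 0$, $V(0) = V_0$. The measurement is $\Lambda V_0 = v|_{(-T,T) \times \Gamma}$. Problem (P) corresponds to $g = c_0^{-2}dx^2$, $\mu = c_0^{n-2}$ and $V_0 = (w_0,0)$, the data being extended evenly in time. The method of \cite{CO} is based on the equation
\begin{align}
\label{nudge}
\Box u = 0, \qquad \p_\nu u \pm \chi \p_t (u - \Lambda V_0) = 0 \quad \text{on $\p M$},
\end{align}
with the plus sign when solving forward in time and the minus sign when solving backward. The boundary condition is understood weakly, so only the $L^2$ regularity of $\Lambda V_0$ is needed. Let $N^\pm U_0$ be the result of solving \eqref{nudge} from time $0$ to time $\pm T$ and back, starting from $U_0$. Let $N = (N^+ + N^-)/2$, and let $P_K$ be the orthogonal projection onto $\HH(K)$. Then
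\begin{align}
\label{error}
(P_K N)^j(0) = V_0 - R^j V_0, \quad j = 1,2,\dots,
\end{align}
for a self-adjoint operator $0 \le R \le 1$ on $\HH(K)$, see Lemma \ref{lem_R}. The convergence is exponential if $\norm{R} < 1$. If $\norm{R} = 1$ then, by the uniform boundedness principle, no rate of convergence is valid for all $V_0$. We denote by $\norm{R}_\ess$ the maximum of the essential spectrum of $R$.

A \emph{generalized geodesic} is a Lipschitz curve $\gamma : \R \to M$ such that $|\dot\gamma| = 1$ almost everywhere and, in the sense of distributions,
$$
\nabla_{\dot\gamma} \dot\gamma = -\lambda_\gamma \nu
$$
for a measure $\lambda_\gamma \ge 0$ supported in $\gamma^{-1}(\p M)$. These are the rays of Melrose and Sj\"ostrand \cite{MS}, written as solutions of the elastic bounce problem \cite{Sch}. They need not be determined by their initial data. We say that $\gamma$ is \emph{from} $K$ if $\gamma(0) \in K$.

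A time $t$ with $\gamma(t) \in \p M$ is called a contact, and $c \in [0,1]$ denotes the cosine of the angle of incidence at that time. A contact is a reflection if $c > 0$ and tangential if $c = 0$. In the latter case $\kappa = \pair{\nabla_{\dot\gamma}\nu, \dot\gamma}$ is the normal curvature of $\p M$. A tangential contact has \emph{finite order} if $\kappa$, evaluated along the geodesic of $\p M$ with the same tangent vector, does not vanish there to infinite order.

The \emph{attenuation} along $\gamma$ in a bounded time interval $I$ is
\begin{align}
\label{atten}
a_\gamma(I) = \prod_{\text{reflections in $I$}} \left( \frac{c - \chi}{c + \chi} \right)^2 \cdot \exp\left( -\int_{I \cap \gamma^{-1}(\Gamma)} \frac{2\kappa}{\chi}\, dt \right) \in [0,1],
\end{align}
and we define
$$
\rho(T) = \max_{\gamma \text{ from } K} \frac{a_\gamma((-T,0)) + a_\gamma((0,T))}{2}.
$$
The function $\rho$ is non-increasing. We will see that $\rho(T) < 1$ is equivalent to the following generalized visibility condition:
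\begin{itemize}
\item[(GVC)] For every generalized geodesic $\gamma$ from $K$, the set $\{t \in (-T,T);\ \gamma(t) \in \Gamma\}$ has positive $\lambda_\gamma$-measure.
\end{itemize}
In other words, $\gamma$ either reflects from $\Gamma$, or glides on $\Gamma$ with $\kappa > 0$ for a set of times of positive measure. We will also see that there is $T_* \in (0,\infty]$ such that (GVC) holds exactly when $T > T_*$.

Our first result needs no further assumptions.

\begin{theorem}
\label{th_upper}
For all $T>0$ we have $\norm{R}_\ess \le \rho(T)$. If $T > T_*$ then $\norm{R} < 1$.
\end{theorem}

For the converse we assume:
\begin{itemize}
\item[(A)] The function $\chi$ vanishes to infinite order on $\p M \setminus \Gamma$, and for each $x \in K$ there is $l > 0$ such that $\vol(K \cap B(x,\delta)) \ge \delta^l$ for small $\delta > 0$.
\end{itemize}
The first part is automatic when $\Gamma$ is the interior of its closure, and the second holds when $K$ is the closure of a Lipschitz domain.

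\begin{theorem}
\label{th_lower}
Suppose that (A) holds.
\begin{itemize}
\item[(i)] If all tangential contacts of generalized geodesics from $K$ have finite order, then
$$
\lim_{T' \downarrow T} \rho(T') \le \norm{R}_\ess \le \rho(T).
$$
In particular, $\norm{R}_\ess = \rho(T)$ for all but countably many $T$.
\item[(ii)] If those tangential contacts that lie in $\p M \setminus \Gamma$ have finite order, then $\norm{R} = 1$ for all $T < T_*$.
\end{itemize}
\end{theorem}

For full data, (ii) requires nothing of the contacts. We do not determine $\norm{R}_\ess$ in the presence of general contacts of infinite order, where rays can branch.

\begin{remark}
For $q > \rho(T)$ the error in \eqref{error} is at most $q^j \norm{V_0}_*$ on a subspace of finite codimension. When $\norm{R}_\ess = \rho(T)$, no $q < \rho(T)$ has this property. The norm $\norm{R}$ may be an isolated eigenvalue above $\rho(T)$. Such eigenvalues do not affect the asymptotic rate of the conjugate gradient method for the equation $(1-R)V_0 = P_K N(0)$, which for $T>T_*$ is at most $(1 - \sqrt{1-\rho(T)})/(1 + \sqrt{1-\rho(T)})$. Indeed, in the usual error bound one multiplies the Chebyshev polynomials for $[0,q]$ by a fixed polynomial vanishing at the eigenvalues above $q$.
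\end{remark}

\begin{remark}
The formula can be used to choose the feedback. Let $M$ be the Euclidean unit ball, $K = \{|x| \le 1/2\}$, $T = 2$ and $\chi$ constant. Each ray reflects once in each time direction, and $\norm{R}_\ess$ is the maximum of $(c-\chi)^2/(c+\chi)^2$ over $\sqrt 3/2 \le c \le 1$. This is about $0.0052$ for $\chi = 1$, and about $0.0013$ for the best constant $\chi = (3/4)^{1/4}$.
\end{remark}

The last theorem concerns the two borderline questions raised in the introduction. In both parts $\mu = 1$ and $\Gamma = \p M$.

\begin{theorem}
\label{th_border}
\begin{itemize}
\item[(i)] Let $B$ be an open geodesic ball of radius less than $\pi/2$ in the unit sphere $S^3$. Let $M = S^3 \setminus B$, $K = -\overline B$ and $T > \pi$. Then
$$
\norm{V_0}_* \le C \norm{\p_t \Lambda V_0}_{L^2((-T,T) \times \p M)}
$$
for all $V_0 \in \HH(K)$ for which the right-hand side is finite. However, $\norm{R} = 1$ for every choice of $\chi > 0$.
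\item[(ii)] Let $M$ be the closed unit ball in $\R^n$, $K = \{|x| \le 1/2\}$ and $\chi = 1$. Then $T_* = 1$, and for $T = T_*$ we have $\norm{R} < 1$ if and only if $n$ is odd.
\end{itemize}
\end{theorem}

\section{The error operator and the energy identity}

For a given $T$, all the waves and rays that we use stay within distance $2T+2$ of $K \cup \Gamma$. We may thus assume that $M$ is compact. We regard $\HH(K)$ as a closed subspace of the Hilbert space $(H^1(M)/\mathbb C) \times L^2(M)$ with the norm $\norm{\cdot}_*$. Two smooth waves satisfy
\begin{align}
\label{green}
\p_t \pair{U, W}_* = \frac12 \int_{\p M} \p_\nu u\, \p_t \overline w + \p_t u\, \p_\nu \overline w.
\end{align}
For $U_0 \in \HH(K)$ let $u$ be the finite energy solution of
\begin{align}
\label{damped}
\Box u = 0, \qquad \p_\nu u + \sgn(t) \chi \p_t u = 0, \qquad U(0) = U_0,
\end{align}
see \cite[Th.~3]{CO}. The next lemma is contained in \cite[Sections 3--5]{CO}. We recall its proof.

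\begin{lemma}
\label{lem_R}
Equation \eqref{error} holds with a self-adjoint $R$, and
\begin{align}
\label{form}
\pair{R U_0, U_0}_* = \frac{\norm{U(T)}_*^2 + \norm{U(-T)}_*^2}{2} = \norm{U_0}_*^2 - \frac12 \int_{-T}^T \int_{\p M} \chi |\p_t u|^2.
\end{align}
If $\dist(x,\Gamma) < T$ for all $x \in K$, then $\p_t \Lambda$ is injective on $\HH(K)$ and $1$ is not an eigenvalue of $R$.
\end{lemma}
\begin{proof}
The difference of a solution of \eqref{nudge} and $v$ satisfies the homogeneous boundary condition. Hence $N^\pm U_0 - V_0 = \tilde S_\pm S_\pm (U_0 - V_0)$, where $S_\pm$ propagates \eqref{damped} from $0$ to $\pm T$, and $\tilde S_\pm$ propagates back with the opposite sign of $\chi$. By \eqref{green} and density, $\tilde S_\pm = S_\pm^*$. This gives \eqref{error} with $R = P_K(S_+^* S_+ + S_-^* S_-)/2$, and \eqref{form} follows from \eqref{green} with $w = u$.

If $\p_t \Lambda V_0 = 0$, then $\p_t v$ has zero Cauchy data on $(-T,T) \times \Gamma$. After mollification in time, Tataru's theorem \cite{Tat}, in the form \cite[Th.~3.16]{KKL}, shows that $\p_t v = 0$ where $\dist(x,\Gamma) < T - |t|$. Thus $v_1 = 0$ and $\Div(\mu\nabla v_0) = 0$ near $K$, and so $V_0 = 0$. Finally, if $R U_0 = U_0$, then \eqref{form} shows that $u$ satisfies the Neumann condition and that $\p_t \Lambda U_0 = 0$.
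\end{proof}

We will use Weyl's criterion in the following form: $\norm{R}_\ess$ is the largest value of $\limsup \pair{R U_k, U_k}_*$ over sequences of unit vectors $U_k \in \HH(K)$ that converge weakly to zero.

\section{Generalized geodesics}

Near $\p M$ we use boundary normal coordinates $(s,y)$, so that $g = ds^2 + g_{ij}(s,y) dy^i dy^j$ and $\p_\nu = -\p_s$. We identify vectors with covectors, write a unit vector as $\sigma\, ds + \eta\, dy$, and put
$$
z = (y,\eta), \qquad h(s,z) = \tfrac12 g^{ij} \eta_i \eta_j, \qquad \kappa = \p_s h, \qquad c = |\sigma| = \sqrt{1 - 2h}.
$$
This extends the earlier meaning of $\kappa$ and $c$. Let $H_h = (\p_\eta h, -\p_y h)$. The equations of a generalized geodesic become
\begin{align}
\label{ray}
\dot z = H_h(s,z), \qquad \dot s^2 = 1 - 2h(s,z), \qquad \ddot s = -\kappa(s,z) + \lambda_\gamma,
\end{align}
and along it $\sigma = \dot s$.

\begin{lemma}
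\label{lem_structure}
Let $s \ge 0$ and $z$ be Lipschitz functions on an open interval that satisfy the first two equations in \eqref{ray} almost everywhere, and suppose that $\ddot s = -\kappa$ where $s > 0$. Then $\ddot s + \kappa$ is the measure
\begin{align}
\label{impulse}
\sum_{s(t) = 0} 2c(t)\, \delta_t + \kappa\, 1_{\{s = 0\}}\, dt.
\end{align}
In particular, the curve is a generalized geodesic if and only if $\kappa \ge 0$ almost everywhere on $\{s=0\}$.
\end{lemma}
\begin{proof}
Let $C \ge \sup |\kappa|$. For each $\epsilon > 0$ the function $\max(s,\epsilon) + Ct^2/2$ is locally convex. Hence $s + Ct^2/2$ is convex, and $\sigma = \dot s$ has locally bounded variation. Its one-sided limits have modulus $c$, so at a zero of $s$ we have $\sigma(t\pm) = \pm c(t)$. The zeros with $c > 0$ are isolated and give the atoms. At the other zeros $\sigma$ is continuous and vanishes. The derivative of a function of bounded variation has no mass on the continuity points of a level set \cite[Prop.~3.92]{AFP}, and \eqref{impulse} follows.
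\end{proof}

Choose a smooth $\psi$ such that $\psi(s) = s$ for small $s$, $\psi > 0$ for $s>0$, and $\psi = 1$ outside a thin collar of $\p M$. Let $\iota : SM \to TM$ multiply the component $\sigma$ of a unit vector by $\psi(s)$. We embed $TM$ in some $\R^{n'}$, write $\Sigma = \iota(SM)$, and denote by $\p\Sigma$ the part of $\Sigma$ over $\p M$. The map $\iota$ identifies a vector over $\p M$ with its reflection and is otherwise injective. The \emph{lift} of a generalized geodesic is $\hat\gamma = \iota(\gamma,\dot\gamma)$, which near the boundary is $(s,z,s\sigma)$. By Lemma \ref{lem_structure}, two generalized geodesics whose lifts agree at some time can be glued at that time.

We call $\gamma$ \emph{regular} if all its contacts are reflections. It is then an ordinary billiard trajectory, and it is the only generalized geodesic whose lift passes through $\hat\gamma(t)$ at a given time $t$.

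\begin{lemma}
\label{lem_compact}
\begin{itemize}
\item[(i)] Every sequence of generalized geodesics has a subsequence such that $\hat\gamma_k \to \hat\gamma$ locally uniformly and $\lambda_{\gamma_k} \to \lambda_\gamma$ vaguely, for a generalized geodesic $\gamma$.
\item[(ii)] The initial data in $SM^\inter$ whose billiard trajectory reaches a contact with $c \le \epsilon$ within a fixed bounded time interval form a set of measure $O(\epsilon^2)$.
\item[(iii)] Every point of $\Sigma$ lies on the lift of a generalized geodesic.
\end{itemize}
\end{lemma}
\begin{proof}
Since $\frac{d}{dt}(s\sigma) = \sigma^2 - s\kappa$, the lifts are uniformly Lipschitz, and a subsequence converges. The functions $s_k + Ct^2/2$ are convex, so $\dot s_k \to \dot s$ almost everywhere. We can thus pass to the limit in \eqref{ray}, which proves (i).

The trajectories whose first contact with $c \le \epsilon$ is tangential start in a countable union of smooth images of $(2n-2)$-dimensional manifolds, which is a null set. The other trajectories in (ii) start in the flow-out of $\{s = 0,\ 0 < c \le \epsilon\}$. The billiard flow preserves the Liouville measure, whose flux through the boundary has density $c$. This gives (ii). In particular, almost all initial data give regular geodesics, and (iii) follows from (i).
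\end{proof}

Define $\ell : \p\Sigma \to [0,\infty]$ by
$$
\ell = \frac1c \log\left| \frac{c+\chi}{c-\chi} \right| \ \text{ if $c > 0$}, \qquad \ell = \frac2\chi \ \text{ if $c = 0 < \chi$}, \qquad \ell = 0 \ \text{ if $c = \chi = 0$}.
$$
This function is continuous outside $\{c = \chi = 0\}$, lower semicontinuous everywhere, and positive exactly over $\Gamma$. By \eqref{impulse},
\begin{align}
\label{log_a}
-\log a_\gamma(I) = \int_I \ell(\hat\gamma)\, d\lambda_\gamma.
\end{align}
Approximating $\ell$ and the indicator of $I$ from below by continuous functions, we see from Lemma \ref{lem_compact}(i) that $a_\gamma((t_1,t_2))$ is upper semicontinuous in $(\gamma,t_1,t_2)$. Hence the maximum defining $\rho$ is attained, and $\rho(T) < 1$ is equivalent to (GVC). Moreover, $\rho$ is upper semicontinuous, so $\{\rho < 1\}$ has the form $(T_*,\infty)$.

We will also use the absorption measure
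$$
\Theta_\gamma = \frac{2\chi}{(c+\chi)^2}\, \lambda_\gamma,
$$
the density being zero where $\chi = 0$. Its atoms are $1 - (c-\chi)^2/(c+\chi)^2$, and its continuous part is the measure in the exponent in \eqref{atten}. Therefore
\begin{align}
\label{a_Theta}
a_\gamma(I) \ge 1 - \Theta_\gamma(I).
\end{align}

\section{Energy and momentum identities at high frequencies}
\label{sec_measures}

Throughout this section, $u_k$ are solutions of \eqref{damped} whose initial data are unit vectors of $\HH(K)$ converging weakly to zero. They vanish near $\p M$ for small $|t|$. So for a small $t_0>0$ they satisfy $\p_s u_k = \chi \p_t u_k$ on $J \times \p M$, where $J = (-t_0,\infty)$. We mollify $u_k$ in time, at a scale so small that the change tends to zero in the energy space and in the norm $\norm{\sqrt\chi\, \p_t \cdot}_{L^2}$ on the boundary. By elliptic regularity we may thus assume that $u_k$ is smooth up to the boundary. We pass to subsequences without comment.

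By compact embeddings, $u_k \to 0$ in $L^2_{loc}(J \times M)$ and in $L^2_{loc}(J \times \p M)$. By the energy identity, $\sqrt\chi\, \p_t u_k$ and $\p_s u_k$ are bounded in $L^2(J \times \p M)$. We write $\int$ and $\int_\p$ for integrals over $J \times M$ and $J \times \p M$, and fix a smooth cut-off $0 \le \beta \le 1$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$.

Let $\mathcal L(w) = \frac12(|\nabla w|^2 - |\p_t w|^2)$ and
$$
p(w) = |\p_s w|^2 - \mathcal L(w) = \tfrac12 \left( |\p_s w|^2 + |\p_t w|^2 - |\nabla_y w|^2 \right).
$$
Let $f(t,s)$ be real, with $fw$ compactly supported in the collar. Integration by parts gives the Rellich identity
\begin{align}
\label{rellich}
\re \int f\, \Box w\, \p_s \overline w &= \int_\p f p(w) + \int \big( \p_s f\, p(w) - \p_t f \re(\p_t w\, \p_s \overline w) \big)
\\\notag&\quad - \int f \left( \tfrac12 \p_s g^{ij}\, \p_i w\, \p_j \overline w + \mathcal L(w)\, \p_s \log (\mu \sqrt{\det g}) \right).
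\end{align}

\begin{lemma}
\label{lem_trace}
For non-negative $\phi \in C_0^\infty(J)$ and small $\epsilon > 0$,
\begin{align}
\label{collar}
\limsup_{k \to \infty} \int \phi(t) \beta(s/\epsilon) |\p_s u_k|^2 \le C\epsilon.
\end{align}
Moreover, $u_k \to 0$ in $H^{1/2}_{loc}(J \times \p M)$.
\end{lemma}
\begin{proof}
Apply \eqref{rellich} to $w = u_k$ and $f = \phi(t) \int_0^s \beta(s'/\epsilon) ds'$, multiplied by a fixed cut-off to the collar. This gives $\int \phi\, \beta(s/\epsilon)\, p(u_k) = O(\epsilon)$ uniformly in $k$. Multiplying $\Box u_k = 0$ by $\phi\, \beta(s/\epsilon) \overline u_k$ gives $\int \phi\, \beta(s/\epsilon) \mathcal L(u_k) \to 0$. The sum of the two relations is \eqref{collar}. Now apply the trace inequality $\norm{w|_{s=0}}_{H^{1/2}}^2 \le C \norm{\p_s w}_{L^2} \norm{w}_{H^1}$ to $w = \phi\, \beta(s/\epsilon) u_k$. Letting $k \to \infty$ and then $\epsilon \to 0$ proves the second claim.
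\end{proof}

Extend the space-time differential $du_k$ by zero across the boundary. Its exterior derivative and its Lorentzian divergence are single layers, with densities given by the tangential and normal derivatives of $u_k$. These tend to zero in $H^{-1/2}_{loc}$, so the layers tend to zero in $H^{-1}_{loc}$. By the localization principle \cite{Ger, Tar}, the matrix-valued defect measure of $du_k$ is $(\tau,\xi) \otimes (\tau,\xi)$ times a scalar measure supported in $\{\tau^2 = |\xi|^2\}$.

Let $\EE$ be the image in $J \times SM$ of the defect measure of $\p_t u_k$ under the map $(t,x,\tau,\xi) \mapsto (t,x,-\xi/\tau)$. Suppose that $A$ and $A'$ are compactly supported first order operators, with principal symbols $\mathsf a$ and $\mathsf a'$ such that $\mathsf a \overline{\mathsf a'} = \tau^2 f(t,x,-\xi/\tau)$ when $\tau^2 = |\xi|^2$. Then
\begin{align}
\label{rule}
\int A u_k\, \overline{A' u_k} \to \int f\, d\EE.
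\end{align}
This applies also to operators $A_1 + A_0 \p_s$ with $A_j$ tangential of order $j$. Indeed, the defect measure vanishes near the conormal directions, and away from them tangential operators are microlocally pseudodifferential \cite[Th.~18.1.35]{Hor}. By \eqref{collar},
\begin{align}
\label{no_hyp}
\EE(\{s = 0,\ \sigma \ne 0\}) = 0.
\end{align}
By \eqref{rule}, the time marginal of $\EE$ is the limit of $\norm{U_k(t)}_*^2\, dt$, so we can write $\EE = \EE_t\, dt$.

Let $\xi'$ be the variable dual to $y$. We restrict the defect measure of $\sqrt\chi\, \p_t u_k|_{s=0}$ to $\tau \ne 0$, and denote its image under $\eta = -\xi'/\tau$ by $\DD$. Finally, $X$ is the sum of $\p_t$ and the geodesic vector field. Near the boundary, $X = \p_t + \sigma \p_s + H_h \cdot \p_z - \kappa\, \p_\sigma$.

\begin{lemma}
\label{lem_balance}
The measure $\DD$ is carried by $J \times \p\Sigma$ and vanishes on $\{\chi = 0,\ c > 0\}$. For $F \in C_0^\infty(J \times \R^{n'})$,
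\begin{align}
\label{energy}
\int X(F \circ \iota)\, d\EE = \int F\, d\DD.
\end{align}
For smooth $f(t,s,z)$ with compact support in a boundary chart and in $\{y \in \Gamma\}$,
\begin{align}
\label{momentum}
-\int X(\sigma f)\, d\EE = \int f\, \frac{c^2 + \chi^2}{2\chi}\, d\DD.
\end{align}
\end{lemma}
\begin{proof}
Let $b(t,s,z)$ be real, smooth and compactly supported in a boundary chart. Let $B$ be a tangential operator, compactly supported in the chart, with symbol $b(t,s,y,-\xi'/\tau)$ at large frequencies. Put $w_k = B u_k$. Then $\Box w_k = [\Box,B] u_k$, and $[\Box,B]$ has principal symbol $2i\tau Xb$. By Lemma \ref{lem_trace}, on $s = 0$ we have
\begin{align}
\label{r_k}
r_k := \p_s w_k - \chi \p_t w_k = \big( (\p_s B) + [B, \chi\p_t] \big) u_k \to 0 \quad \text{in $H^{1/2}$}.
\end{align}
The energy identity for $w_k$ reads
$$
\re \int \Box w_k\, \p_t \overline w_k = \int_\p \chi |\p_t w_k|^2 + \re \int_\p r_k\, \p_t \overline w_k.
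$$
The last term tends to zero since $\p_t w_k|_{s=0}$ is bounded in $H^{-1/2}$. As $\chi$ is smooth and non-negative, $\sqrt\chi$ is Lipschitz. By the Calder\'on commutator estimate \cite[\S 3.6]{Tay}, its commutator with the first order operator $B\p_t$ is bounded on $L^2$. Hence $\sqrt\chi\, \p_t w_k - B \sqrt\chi\, \p_t u_k \to 0$ in $L^2$ on the boundary, and we obtain
\begin{align}
\label{energy_b}
\int X(b^2)\, d\EE = \int b^2\, d\DD.
\end{align}
Taking $b$ supported in $\{2h > 1\}$ shows that $\DD$ is carried by $J \times \p\Sigma$.

Next we use \eqref{rellich} with $f = 1$ and $w = w_k$. By \eqref{rule}, the left-hand side tends to $-\int \sigma X(b^2)\, d\EE$, the term with $\p_s g^{ij}$ to $-\int \kappa b^2 d\EE$, and the term with $\mathcal L$ to zero. Thus
\begin{align}
\label{momentum_b}
\lim_{k \to \infty} \int_\p p(w_k) = -\int X(\sigma b^2)\, d\EE.
\end{align}
We may polarize \eqref{energy_b} and \eqref{momentum_b}, taking the second symbol equal to $1$ on the support of the first. If the first operator is $sB$, then the boundary term in the polarized form of \eqref{momentum_b} is the inner product of $Bu_k$ with a sequence bounded in $L^2$. It tends to zero, and so $\int X(s\sigma b)\, d\EE = 0$.

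Splitting $F$ into even and odd parts in its last variable, and using $\sigma^2 = 1 - 2h$, we can write $F(t,s,z,s\sigma) = b_0(t,s,z) + s\sigma b_1(t,s,z)$ with smooth $b_0$ and $b_1$. This proves \eqref{energy} near the boundary. In the interior it is the usual invariance of $\EE$, which follows from the same energy identity with no boundary terms.

Over compact subsets of $\Gamma$ the traces $\p_t u_k$ are bounded in $L^2$ and have the defect measure $\DD/\chi$. For $B$ supported there, \eqref{r_k} shows that the left-hand side of \eqref{momentum_b} equals $\int b^2 (\chi^2 + c^2)/(2\chi)\, d\DD$. This gives \eqref{momentum}.

Finally, let $b$ be supported in $\{2h < 1\}$. Then \eqref{momentum_b} and G{\aa}rding's inequality show that $\p_t w_k|_{s=0}$ is bounded in $L^2$. Consequently
$$
\int \beta(\chi/\epsilon)\, b^2\, d\DD = \lim_{k \to \infty} \int_\p \beta(\chi/\epsilon)\, \chi |\p_t w_k|^2 \le C\epsilon,
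$$
and $\DD$ vanishes on $\{\chi = 0,\ c > 0\}$.
\end{proof}

It remains to exclude energy creeping along a concave part of the boundary. We do this by an elementary convexity argument, which is insensitive to the size of $\chi$.

\begin{lemma}
\label{lem_ode}
Let $L(s)$, $s \ge 0$, be a smooth family of symmetric differential operators on $\R^{n-1}$ such that $L'(s) = \omega + Q(s)$ with a constant $\omega \ge 0$. Let $w \in C_0^\infty([0,\infty) \times \R^{n-1})$ satisfy $w'' + Lw = f$ and $\re \pair{w'(0), w(0)} = 0$. Then $\omega \norm{w}^2 \le 24 e$, where
$$
e = 2 \norm{f} \norm{w'} + \int_0^\infty |\pair{Qw,w}|\, ds.
$$
Here the inner products are taken in $L^2(\R^{n-1})$ and the norms in $L^2((0,\infty) \times \R^{n-1})$.
\end{lemma}
\begin{proof}
Suppose that $w \ne 0$, and put $m = \pair{w,w}$ and $G = \pair{w',w'} + \pair{Lw,w}$. Then
$$
G' = 2 \re \pair{f,w'} + \pair{L'w,w}, \qquad m''/2 = 2\pair{w',w'} - G + \re\pair{f,w}.
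$$
The first identity gives $-G(s) \ge \omega \int_s^\infty m - e$. Choose $0 < s_1 < s_2$ that divide $\int_0^\infty m$ into three equal parts. Since $\sup m \le 2 \norm{w} \norm{w'}$, we have $\norm{w} \le 6 s_1 \norm{w'}$. As $m'(0) = 0$, for $s_1 \le s \le 2s_2$ we get
$$
m'(s)/2 \ge \tfrac13 \omega \norm{w}^2 \min(s,s_2) - es - \norm{f}\norm{w} \ge s \left( \tfrac16 \omega \norm{w}^2 - 4e \right).
$$
If the claim were false, $m$ would be strictly increasing on $[s_1,2s_2]$. Then $\int_{s_2}^{2s_2} m > \int_{s_1}^{s_2} m$, contrary to the choice of $s_1$ and $s_2$.
\end{proof}

\begin{lemma}
\label{lem_creep}
$\EE(\{s = \sigma = 0,\ \kappa < 0\}) = 0$.
\end{lemma}
\begin{proof}
Fix a point of this set, at which $\kappa = -\kappa_1 < 0$. Let $\phi(t,z)$ be a cut-off to a small neighbourhood of it, and take
$$
b = \phi(t,z)\, \beta(s/\epsilon)\, \beta((1 - 2h)/\epsilon)
$$
in the proof of Lemma \ref{lem_balance}. By \eqref{r_k} and the trace theorem, there are smooth functions $q_k$, supported in a fixed compact part of the chart, such that $q_k \to 0$ in $H^2$, and $q_k = 0$ and $\p_s q_k = r_k$ on $s = 0$. We now let $w_k = Bu_k - q_k$. Then $\p_s w_k = \chi \p_t w_k$ on $s = 0$.

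Let $L = -\p_t^2 + \p_i g^{ij} \p_j$. The function $f_k = (\p_s^2 + L) w_k$ differs from $-\Box w_k$ by first order terms. We have $L' = -2\kappa_1 \p_t^2 + Q$, where $Q$ has principal symbol $-2\tau^2(\kappa + \kappa_1)$. Take the Fourier transform in $t$. The boundary condition becomes $\hat w_k' = i\tau\chi \hat w_k$, so Lemma \ref{lem_ode} applies for each $\tau$, with $\omega = 2\kappa_1\tau^2$. Integration in $\tau$ gives
$$
2\kappa_1 \norm{\p_t w_k}^2 \le 48 \norm{f_k} \norm{\p_s w_k} + 24 \norm{\pair{D_{t,y}}^{-1} Q w_k} \norm{\pair{D_{t,y}} w_k}.
$$
By \eqref{rule}, with $C$ independent of $b$,
$$
\int b^2 d\EE \le C \left( \int (|Xb|^2 + b^2)\, d\EE \right)^{1/2} \left( \int \sigma^2 b^2 d\EE \right)^{1/2} + C \sup_{\supp b} |\kappa + \kappa_1| \int b^2 d\EE.
$$
The last term can be absorbed when $\supp \phi$ and $\epsilon$ are small. On $SM$ we have $1 - 2h = \sigma^2$, $Xs = \sigma$ and $X\sigma^2 = -2\kappa\sigma$. Hence $|\sigma b| \le C\epsilon^{1/2}$ and $|Xb| \le C + C\epsilon^{-1/2} 1_{Y_\epsilon}$, where $Y_\epsilon$ is the part of $\supp\phi$ on which $\epsilon \le \max(s,\sigma^2) \le 2\epsilon$. Therefore
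$$
\int_{\{s = \sigma = 0\}} \phi^2\, d\EE \le C (\epsilon + \EE(Y_\epsilon))^{1/2}.
$$
By dominated convergence, the right-hand side tends to zero as $\epsilon \to 0$.
\end{proof}

\section{The upper bound}

We keep the notation of the previous section. For small $|t|$ the measures $\EE_t$ are transported by the geodesic flow. In particular, $\EE_0$ is a well-defined probability measure over $K$. We now represent $\EE$ as a superposition of rays, each of which is absorbed at some time $\zeta$.

\begin{lemma}
\label{lem_super}
There are $T_1 \in (T,T+1)$ and a probability measure $\Pi$ on pairs $(\gamma,\zeta)$, where $0 < \zeta \le T_1$ and $\gamma$ is the restriction of a generalized geodesic to $[0,\zeta]$, with the following properties. The law of $(\gamma(0),\dot\gamma(0))$ is $\EE_0$, and the law of $(\zeta, \hat\gamma(\zeta))$ on $\{\zeta < T_1\}$ is $\DD|_{t < T_1}$. For every Borel function $f \ge 0$ on $(0,T_1) \times \p\Sigma$ that vanishes on $\{c = \chi = 0\}$, extended by zero,
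\begin{align}
\label{absorb}
\int f\, d\DD = \int \int_{(0,\zeta]} f(t,\hat\gamma(t))\, d\Theta_\gamma(t)\, d\Pi.
\end{align}
Moreover,
\begin{align}
\label{survive}
\Pi(\zeta > T) \le \liminf_{k \to \infty} \norm{U_k(T)}_*^2 \le \limsup_{k \to \infty} \norm{U_k(T)}_*^2 \le \Pi(\zeta \ge T).
\end{align}
\end{lemma}
\begin{proof}
The map $\iota$ is injective outside the null set \eqref{no_hyp}. Let $Y$ be the image of the geodesic vector field there, extended by zero to a bounded Borel vector field on $\R^{n'}$. We keep track of the absorbed energy by an extra variable $r$, and define measures on $\R^{n'} \times \R$ by
$$
\tilde\EE_t = \iota_* \EE_t \otimes \delta_0 + \int_{t' < t} \delta_{(q,\, t - t')}\, d\DD(t',q).
$$
By \eqref{energy}, they solve the continuity equation for the vector field that equals $(Y,0)$ on $r = 0$ and $(0,1)$ on $r > 0$. Their total mass is thus $1$.

The superposition principle \cite[Lem.~8.1.2 and Th.~8.2.1]{AGS} states that a probability solution of the continuity equation with a bounded Borel field has a weakly continuous representative, and that this is the family of time marginals of a probability measure $\Pi$ on integral curves of the field. We apply it on $[0,T_1]$, choosing $T_1$ so that the representative equals $\tilde\EE_{T_1}$ at that time.

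Almost every curve $(q(t),r(t))$ stays in $\Sigma \times [0,\infty)$ and has $r(t) = \max(t - \zeta, 0)$ for some $\zeta$, with $q$ constant after $\zeta$. The marginal at $T_1$ shows that $(\zeta,q(\zeta))$ has the stated law. By Fubini's theorem, for almost all $t < \zeta$ the curve avoids the images of the null sets in \eqref{no_hyp} and Lemma \ref{lem_creep}. By Lemma \ref{lem_structure}, $q|_{[0,\zeta]}$ is the lift of a generalized geodesic $\gamma$, which extends to $\R$ by Lemma \ref{lem_compact}(iii). The mass of $\EE_t$ is $\Pi(\zeta > t)$ for almost all $t$. Since the energies $\norm{U_k(t)}_*^2$ are non-increasing, \eqref{survive} follows.

Let $f$ be as in \eqref{momentum} and supported in $0 < t < T_1$. Along $\gamma$ we have $d(\sigma f) = X(\sigma f)\, dt + f\, d\lambda_\gamma$. If $\zeta < T_1$, then $\gamma(\zeta) \in \p M$, $\sigma(\zeta-) = -c$ and $\lambda_\gamma(\{\zeta\}) = 2c$. Therefore
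$$
-\int_0^\zeta X(\sigma f)\, dt = \int_{(0,\zeta]} f\, d\lambda_\gamma - (cf)(\zeta,\hat\gamma(\zeta)).
$$
Integrating with respect to $\Pi$ and using \eqref{momentum}, we get
$$
\int \int_{(0,\zeta]} f\, d\lambda_\gamma\, d\Pi = \int f \left( \frac{c^2 + \chi^2}{2\chi} + c \right) d\DD = \int f\, \frac{(c+\chi)^2}{2\chi}\, d\DD.
$$
This equality of measures gives \eqref{absorb} over $\Gamma$. On $\{\chi = 0,\ c > 0\}$ both sides of \eqref{absorb} vanish by Lemma \ref{lem_balance}.
\end{proof}

Since rays may branch and merge, \eqref{absorb} does not determine the absorption along each individual ray. We get around this by a dynamic programming argument.

\begin{proof}[Proof of Theorem \ref{th_upper}]
For $0 \le t \le T$ and $q \in \Sigma$ let
$$
A(t,q) = \max \{ a_\gamma((t,T));\ \hat\gamma(t) = q \}.
$$
This function is upper semicontinuous, and $A(T,\cdot) = 1$. For a pair $(\gamma,\zeta)$ let $\Theta$ be the restriction of $\Theta_\gamma$ to $(0,\zeta] \cap (0,T)$, and let $\varphi(t) = A(t,\hat\gamma(t))$. By \eqref{absorb}, $\Theta$ is finite for $\Pi$-almost every pair. Let $0 \le t < t' \le \min(\zeta,T)$. Gluing $\gamma$ at time $t'$ to a maximizer for $A(t',\hat\gamma(t'))$ and using \eqref{a_Theta}, we find
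$$
\varphi(t') - \varphi(t) \le \varphi(t')\, \Theta((t,t']).
$$
Thus $\varphi(t) - \Theta((0,t])$ is non-increasing, and $\varphi$ is continuous outside a countable set. We sum the inequality over partitions whose mesh tends to zero and which eventually contain each atom of $\Theta$. By dominated convergence,
$$
\varphi(\min(\zeta,T)) \le \varphi(0) + \int \varphi\, d\Theta.
$$
Integrating with respect to $\Pi$ and using \eqref{absorb} gives
$$
\Pi(\zeta \ge T) + \int_{t < T} A\, d\DD \le \int A(0,\iota(x,\xi))\, d\EE_0 + \int_{t < T,\ \chi > 0} A\, d\DD.
$$
By \eqref{survive} we conclude that $\limsup \norm{U_k(T)}_*^2 \le \int A(0,\iota(x,\xi))\, d\EE_0$.

Time reversal gives the same bound for $U_k(-T)$, with $\xi$ replaced by $-\xi$. Gluing two maximizers at time $0$ shows that $A(0,\iota(x,\xi)) + A(0,\iota(x,-\xi)) \le 2\rho(T)$ for $x \in K$. By \eqref{form} and Weyl's criterion, $\norm{R}_\ess \le \rho(T)$.

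If $T > T_*$, then $\rho(T) < 1$, and $\dist(x,\Gamma) < T$ for all $x \in K$. So $1$ is neither in the essential spectrum nor, by Lemma \ref{lem_R}, an eigenvalue. Hence $\norm{R} < 1$.
\end{proof}

\section{The lower bound}

In this section we assume (A), and write
$$
\rho_\gamma = \tfrac12 \big( a_\gamma([-T,0]) + a_\gamma([0,T]) \big).
$$

\begin{lemma}
\label{lem_regular}
If $\gamma$ is a regular generalized geodesic from $K$, then $\norm{R}_\ess \ge \rho_\gamma$.
\end{lemma}
\begin{proof}
Let $(x,\xi)$ be the initial data of $\gamma$, and let $\phi$ be a real smooth function with $\nabla\phi(x) = \xi$. Take as initial data the normalizations of $(0, 1_{K \cap B(x,1/k)}\, e^{i\omega_k \phi})$. They converge weakly to zero. If $\omega_k \to \infty$ fast enough, their defect measure is concentrated at $(x,\xi)$. The decomposition into two half waves then gives $\EE_0 = \frac12(\delta_{(x,\xi)} + \delta_{(x,-\xi)})$.

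Thus $\Pi$ is carried by the two rays $\gamma^\pm(t) = \gamma(\pm t)$, each with mass $1/2$. Their lifts differ at every time, and $\zeta < T_1$ can only be a reflection time. For a reflection time $t$ of $\gamma^\pm$, we apply \eqref{absorb} to the indicator of the point $(t,\hat\gamma^\pm(t))$ and get
$$
\Pi(\gamma^\pm,\ \zeta = t) = \Theta_{\gamma^\pm}(\{t\})\, \Pi(\gamma^\pm,\ \zeta \ge t).
$$
It follows that $\Pi(\zeta > T) = \rho_\gamma$. The solutions $u_k$ of \eqref{damped} are odd in time, so \eqref{form} and \eqref{survive} give the claim.
\end{proof}

We want to approximate a given ray by regular ones. This needs care near the edge of $\Gamma$, because a single reflection with $c = \chi$ absorbs all the energy, however small $\chi$ is. We will choose rays for which $c$ is polynomially small at worst, while $\chi$ is smaller than any power. The choice relies on a H\"older estimate for the flow.

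Call a tangential contact $t$ of $\gamma$ \emph{tame} if it has finite order, or if $\gamma(t) \in \Gamma$ and $\lambda_\gamma = 0$ near $t$.

\begin{lemma}
\label{lem_holder}
Let $\gamma_0$ be a generalized geodesic whose tangential contacts in $[-T,T]$ are tame. Then there are $C, \alpha > 0$ such that every generalized geodesic $\gamma$ satisfies
$$
|\hat\gamma(t) - \hat\gamma_0(t)| \le C |\hat\gamma(0) - \hat\gamma_0(0)|^\alpha
$$
in a fixed neighbourhood of $[-T,T]$. Moreover, for each contact $t_0$ of finite order there is $m \ge 0$ with the following property. On each side of $t_0$, and close to it, $\gamma_0$ satisfies either $s = 0$ and $\kappa \asymp |t-t_0|^m$, or $s \asymp |t - t_0|^{m+2}$.
\end{lemma}
\begin{proof}
Write $d(t)$ for the distance between the lifts of the two curves being compared. It suffices to show that each $t_0 \in [-T,T]$ has, on each side, a closed one-sided neighbourhood $I$ on which
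\begin{align}
\label{local}
d(t) \le C d(t')^\alpha, \quad t,t' \in I.
\end{align}
By translation and time reversal we take $t_0 = 0$ and $I = [0,\epsilon]$ with $\epsilon$ small. As lifts are uniformly Lipschitz, we may assume that $\hat\gamma$ stays near $\hat\gamma_0(0)$ on $I$, for otherwise $d$ is bounded from below there.

In the interior, \eqref{local} is clear. Near a reflection, the equation $s\, c(s,z) = |s\sigma|$ determines $s$ as a Lipschitz function of $(z,s\sigma)$. So $(z,s\sigma)$ solves an equation with a Lipschitz right-hand side, and \eqref{local} holds again.

\emph{Comparison with an ordinary geodesic.} Let $(s_*,z_*)$ be an ordinary geodesic on $I$ with $s_* \ge 0$ and $\sigma_*^2 \le Cs_*$. We prove \eqref{local} for it. We have $|\sigma^2 - \sigma_*^2| \le Cd$ and $s_* |\sigma - \sigma_*| \le Cd$. Considering separately the cases $s_* \ge d^{2/3}$ and $s_* < d^{2/3}$, we get
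\begin{align}
\label{third}
|\sigma - \sigma_*| \le C d^{1/3}
\end{align}
for both one-sided limits of $\sigma$. The hypotheses are symmetric under time reversal, so let $t' < t$. Put $\delta = d(t')^{1/3}$. Let $t_1$ be the last contact of $\gamma$ in $[t',t]$, or $t_1 = t'$ if there is none. We claim that $d(t_1) \le C\delta$.

To see this when $t_1 > t'$, let $e = s - s_*$ and $E = \max_{[t',t_1]} |e|$. On $[t',t_1]$ Gr\"onwall's inequality gives $|z - z_*| \le C(\delta + E)$, and hence $\ddot e \ge -C(\delta + E)$. Also $|e(t')| + |\dot e(t'+)| \le C\delta$ and $e(t_1) \le 0$. A convex function lies between its tangent and its chord, so $E \le C\delta + C\epsilon^2 E$. Thus $E \le C\delta$, and since $s(t_1) = 0$ the claim follows. On $(t_1,t)$ both curves are ordinary geodesics. Applying \eqref{third} at $t_1$, we get $d(t) \le C\delta^{1/3}$.

This settles a contact near which $\lambda_{\gamma_0} = 0$. Indeed, $s$ is then smooth and non-negative on both sides of it along $\gamma_0$, and such a function satisfies $\dot s^2 \le Cs$.

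\emph{Contacts of finite order.} Let $(0,z_\p(t))$ be the geodesic of $\p M$ tangent to $\gamma_0$ at $t = 0$. Then
$$
\kappa_\p(t) := \kappa(0,z_\p(t)) = \kappa_0 t^m + O(t^{m+1}), \quad \kappa_0 \ne 0.
$$

Suppose first that $\kappa_0 < 0$. Let $(s_*,z_*)$ be the geodesic of a smooth extension of $g$ with the same initial data. Then $\ddot s_* = -\kappa_\p + O(\max_{[0,t]} |s_*|)$. Hence $s_* \asymp t^{m+2}$ and $\sigma_* \asymp t^{m+1}$, and the above comparison applies. Taking $\gamma = \gamma_0$ in it shows that $\gamma_0$ is this geodesic on $I$.

Suppose next that $\kappa_0 > 0$. We compare $\gamma$ with $(0,z_\p)$. For $0 \le \delta \le C$ let
$$
G_\delta = \tfrac12 \sigma^2 + (\kappa_\p + \delta) s + s^2 + |z - z_\p|^2 + \delta^2.
$$
Since $\sigma^2 = 2h(0,z_\p) - 2h(s,z)$, we have $C^{-1} d^2 \le G_0 \le Cd$. The function $\sigma^2/2$ is Lipschitz with derivative $-\kappa\sigma$, and $|\kappa - \kappa_\p| \le C(s + |z - z_\p|)$. Therefore
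$$
\dot G_\delta = \dot\kappa_\p\, s + O(G_\delta).
$$
If $m = 0$, then $\dot G_0 = O(G_0)$, and \eqref{local} follows. If $m \ge 1$, then $\dot\kappa_\p \ge 0$ on $I$, and so $G_0(0) \le C G_0(t')$. Moreover, for $\delta>0$,
$$
\dot G_\delta \le \left( C + \frac{\dot\kappa_\p}{\kappa_\p + \delta} \right) G_\delta, \quad \text{whence} \quad G_0(t) \le \frac{C}{\delta}\, G_\delta(0) \le \frac{C}{\delta} (G_0(0) + \delta^2).
$$
Optimizing in $\delta$ gives $G_0(t) \le C G_0(0)^{1/2}$. Thus \eqref{local} holds, and taking $\gamma = \gamma_0$ shows that $\gamma_0 = (0,z_\p)$ on $I$.
\end{proof}

\begin{lemma}
\label{lem_tame}
Let $\gamma$ be a generalized geodesic from $K$ whose tangential contacts in $[-T,T]$ are tame. Then $\norm{R}_\ess \ge \rho_\gamma$.
\end{lemma}
\begin{proof}
By (A), for small $\delta$ the unit vectors over $K$ within distance $C\delta$ of $(\gamma(0),\dot\gamma(0))$ form a set of measure at least $\delta^{l+n}$. By Lemma \ref{lem_compact}(ii), one of them gives a regular $\gamma_\delta$ all of whose reflections in $[-T,T]$ satisfy
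\begin{align}
\label{angles}
c > \delta^{l+n}.
\end{align}
By Lemma \ref{lem_holder}, $|\hat\gamma_\delta - \hat\gamma| \le C\delta^\alpha$ near $[-T,T]$. By Lemma \ref{lem_compact}(i), $\lambda_{\gamma_\delta} \to \lambda_\gamma$ there. In view of Lemma \ref{lem_regular} and \eqref{log_a}, it suffices to prove that
\begin{align}
\label{limsup}
\limsup_{\delta \to 0} \int_I \ell(\hat\gamma_\delta)\, d\lambda_{\gamma_\delta} \le \int_I \ell(\hat\gamma)\, d\lambda_\gamma
\end{align}
for $I = [0,T]$ and $I = [-T,0]$. We may assume that the right-hand side is finite.

Let $Z \subset I$ be the compact set of contacts of $\gamma$ with $c = \chi = 0$. Each $t_0 \in Z$ has finite order. Suppose that $\gamma$ lies in $\p M$ on one side of $t_0$ within $I$. Then $\chi \circ \gamma = 0$ on that side, near $t_0$. For otherwise the set $\{\chi \circ \gamma > 0\}$ has a component there, at an end point of which $\chi \circ \gamma$ vanishes to infinite order. As $\kappa$ vanishes at most to finite order at that point, $\kappa/\chi$ would not be integrable.

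So, in both cases of Lemma \ref{lem_holder}, the coordinates of $\gamma$ satisfy
$$
\dist(y(t), \p M \setminus \Gamma) \le C s(t)^{\alpha'}, \quad t \in I_0,
$$
for some $\alpha' > 0$ and a relatively open neighbourhood $I_0$ of $Z$ in $I$. If $\gamma_\delta$ reflects at a time $t \in I_0$, then $s(t) \le C\delta^\alpha$. The point $\gamma_\delta(t)$ is then within a positive power of $\delta$ of $\p M \setminus \Gamma$, and by (A), $\chi(\gamma_\delta(t)) = O(\delta^\infty)$. By \eqref{angles}, $\ell(\hat\gamma_\delta(t)) \le C\chi/c^2 \to 0$ uniformly. The masses $\lambda_{\gamma_\delta}(I)$ are bounded, so $I_0$ does not contribute to the left-hand side of \eqref{limsup}.

The ray $\gamma$ has no reflection with $c = \chi$ in $I$, as the right-hand side is finite. Thus $\ell$ is finite and continuous near the compact set $\hat\gamma(I \setminus I_0) \cap \p\Sigma$. Since $I \setminus I_0$ is compact, the convergence of $\hat\gamma_\delta$ and $\lambda_{\gamma_\delta}$ gives \eqref{limsup}.
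\end{proof}

\begin{proof}[Proof of Theorem \ref{th_lower}]
For (i), let $T' > T$ and let $\gamma$ be a maximizer for $\rho(T')$. Then $\rho_\gamma \ge \rho(T')$, and Lemma \ref{lem_tame} gives the lower bound. The upper bound is Theorem \ref{th_upper}, and the monotone function $\rho$ has only countably many discontinuities.

For (ii), choose $T < T' < T_*$ and a generalized geodesic $\gamma$ from $K$ that violates (GVC) for $T'$. Since $\Gamma$ is open, $\lambda_\gamma$ vanishes near every contact in $[-T,T]$ that lies in $\Gamma$. So all tangential contacts in $[-T,T]$ are tame, and $\norm{R}_\ess \ge \rho_\gamma = 1$.
\end{proof}

\section{The borderline cases}

\begin{proof}[Proof of Theorem \ref{th_border}(i)]
The boundary is strictly concave, so all tangential contacts have finite order. A great circle tangent to $\p B$ stays in $M$, meets $K$ and has $\lambda_\gamma = 0$. Thus $T_* = \infty$, and $\norm{R} = 1$ by Theorem \ref{th_lower}.

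To prove the stability estimate, let $w$ be the wave on the whole of $S^3$ with initial data $V_0$. Its frequencies are $\pm\omega_j$, where $\omega_j = \sqrt{j(j+2)}$. By \cite[Th.~1]{CHT}, a spherical harmonic $\phi$ of degree $j$ satisfies $\norm{\p_\nu \phi}_{L^2(\p B)} \le C\omega_j \norm{\phi}_{L^2(S^3)}$. The frequencies are uniformly separated, so the upper Ingham inequality yields
$$
\norm{\p_\nu w}_{L^2((0,\pi) \times \p B)} \le C \norm{V_0}_*.
$$
Moreover, $\omega_j = j + 1 + O(1/j)$ and $\phi(-x) = (-1)^j \phi(x)$. Hence $W(\pi,x) + V_0(-x)$ depends compactly on $V_0$. As $V_0(-x)$ is supported in $\overline B$, the map $\mathcal K : V_0 \mapsto W(\pi)|_M$ is compact.

Suppose that $\p_t \Lambda V_0 \in L^2$. Then \eqref{green} gives
$$
\pair{V(\pi), \mathcal K V_0}_* - \norm{V_0}_*^2 = \frac12 \int_0^\pi \int_{\p M} \p_t v\, \p_\nu \overline w.
$$
Here we first mollify $v$ and $w$ in time, and then pass to the limit. Since $\norm{V(\pi)}_* = \norm{V_0}_*$, we obtain
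$$
\norm{V_0}_* \le C \norm{\p_t \Lambda V_0}_{L^2} + \norm{\mathcal K V_0}_*.
$$
If the claimed estimate failed, there would be unit vectors $V_k$ with $\p_t \Lambda V_k \to 0$ in $L^2$. By the injectivity in Lemma \ref{lem_R} they converge weakly to zero. Then $\mathcal K V_k \to 0$, which contradicts the last inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_border}(ii)]
Every line through $K$ meets the sphere transversally at a time $|t| \le 1$, and the lines starting at the origin meet it at $|t| = 1$. Hence $T_* = 1$. Let $u$ solve \eqref{damped}, and let $w$ be the wave on $\R^n$ with the same data $U_0$. The norms $\norm{\cdot}_*$ below are taken over the unit ball.

Let $n$ be odd. By \cite[Prop.~2.7]{DKM}, at least half of the energy of $w$ lies in $\{|x| \ge |t|\}$, either for all $t \ge 0$ or for all $t \le 0$. So $\norm{W(t_1)}_*^2 \le \norm{U_0}_*^2/2$ for $t_1 = 1$ or $t_1 = -1$. Since the lines through $K$ are transversal to the sphere, the first derivatives of $w$ have traces in $L^2((-1,1) \times \p M)$ bounded by $C\norm{U_0}_*$, see e.g. \cite{SU}. By \eqref{green} and $|\p_\nu u| = |\p_t u|$,
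\begin{align*}
\norm{U_0}_*^2 &\le |\pair{U(t_1), W(t_1)}_*| + C \norm{\p_t u}_{L^2((-1,1) \times \p M)} \norm{U_0}_*
\\&\le 2^{-1/2} \norm{U_0}_*^2 + C \norm{\p_t u}_{L^2((-1,1) \times \p M)} \norm{U_0}_*.
\end{align*}
Together with \eqref{form} this gives $\norm{R} < 1$.

Let $n$ be even and $\epsilon > 0$. By \cite[Th.~1]{CKS} and the discussion following it, there is a free wave $\tilde w$ of unit energy, even or odd in time, whose energy in $\{|x| \ge |t|\}$ has a limit less than $\epsilon$ as $t \to \pm\infty$. By density we may take its data in $C_0^\infty(\R^n)$. We have
$$
(t + |x|)(\p_t + \p_{|x|}) = (t\p_t + x \cdot \nabla) + \sum_j \frac{x_j}{|x|} (x_j \p_t + t \p_j).
$$
Each vector field in parentheses on the right maps $\tilde w$ to a wave with $C_0^\infty$ data, and such a wave is $O((t+|x|)^{-(n-1)/2})$ for $t \ge 0$. Hence $(\p_t + \p_{|x|}) \tilde w = O(|x|^{-(n+1)/2})$ for $t \ge 0$.

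Take $w(t,x) = \delta^{1 - n/2} \tilde w(t/\delta, x/\delta)$. For small $\delta$ its data $U_0$ is a unit vector in $\HH(K)$, and $\norm{W(1)}_*^2 \ge 1 - \epsilon$. On $(0,1) \times \p M$ the function $f = (\p_\nu + \p_t) w$ is $O(\delta^{1/2})$. The difference $e = u - w$ has zero initial data and satisfies $\p_\nu e + \p_t e = -f$. By \eqref{green},
$$
\norm{U(1) - W(1)}_*^2 = -\re \int_0^1 \int_{\p M} (f + \p_t e)\, \p_t \overline e \le \frac14 \int_0^1 \int_{\p M} |f|^2 = O(\delta).
$$
By symmetry $\norm{U(-1)}_* = \norm{U(1)}_*$. Letting $\delta \to 0$ in \eqref{form}, we get $\norm{R} \ge 1 - \epsilon$, and thus $\norm{R} = 1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} S. Acosta and C. Montalto. Multiwave imaging in an enclosure with variable wave speed. \emph{Inverse Problems}, 31:065009, 2015.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara. \emph{Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

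\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Birkh\"auser, second edition, 2008.

\bibitem{AB} D. Auroux and J. Blum. Back and forth nudging algorithm for data assimilation problems. \emph{C. R. Math. Acad. Sci. Paris}, 340:873--878, 2005.

\bibitem{BLR} C. Bardos, G. Lebeau and J. Rauch. Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary. \emph{SIAM J. Control Optim.}, 30:1024--1065, 1992.

\bibitem{BG} N. Burq and P. G\'erard. Condition n\'ecessaire et suffisante pour la contr\^olabilit\'e exacte des ondes. \emph{C. R. Acad. Sci. Paris S\'er. I}, 325:749--752, 1997.

\bibitem{BL} N. Burq and G. Lebeau. Mesures de d\'efaut de compacit\'e, application au syst\`eme de Lam\'e. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 34:817--870, 2001.

\bibitem{CO} O. Chervova and L. Oksanen. Time reversal method with stabilizing boundary conditions for Photoacoustic tomography. arXiv:1605.07817, 2016.

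\bibitem{CHT} H. Christianson, A. Hassell and J. A. Toth. Exterior mass estimates and $L^2$ restriction bounds for Neumann data along hypersurfaces. \emph{Int. Math. Res. Not.}, 2015. arXiv:1303.4319.

\bibitem{CR} P. Cornilleau and L. Robbiano. Exponential stabilization of waves for the Zaremba boundary condition. arXiv:2110.05986, 2021.

\bibitem{CKS} R. C\^ote, C. E. Kenig and W. Schlag. Energy partition for the linear radial wave equation. \emph{Math. Ann.}, 358:573--607, 2014.

\bibitem{DKM} T. Duyckaerts, C. Kenig and F. Merle. Universality of the blow-up profile for small type II blow-up solutions of the energy-critical wave equation: the nonradial case. \emph{J. Eur. Math. Soc.}, 14:1389--1454, 2012.

\bibitem{Gal} J. Galkowski. The quantum Sabine law for resonances in transmission problems. \emph{Pure Appl. Anal.}, 1:27--100, 2019.

\bibitem{GLS} J. Galkowski, D. Lafontaine and E. A. Spence. Local absorbing boundary conditions on fixed domains give order-one errors for high-frequency waves. \emph{IMA J. Numer. Anal.}, 44, 2024.

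\bibitem{Ger} P. G\'erard. Microlocal defect measures. \emph{Comm. Partial Differential Equations}, 16:1761--1794, 1991.

\bibitem{GL} P. G\'erard and \'E. Leichtnam. Ergodic properties of eigenfunctions for the Dirichlet problem. \emph{Duke Math. J.}, 71:559--607, 1993.

\bibitem{Haine} G. Haine. Recovering the observable part of the initial data of an infinite-dimensional linear system with skew-adjoint generator. \emph{Math. Control Signals Systems}, 26:435--462, 2014.

\bibitem{Hor} L. H\"ormander. \emph{The analysis of linear partial differential operators III}. Springer, 1985.

\bibitem{KKL} A. Katchalov, Y. Kurylev and M. Lassas. \emph{Inverse boundary spectral problems}. Chapman \& Hall/CRC, 2001.

\bibitem{KT} H. Koch and D. Tataru. On the spectrum of hyperbolic semigroups. \emph{Comm. Partial Differential Equations}, 20:901--937, 1995.

\bibitem{Leb} G. Lebeau. \'Equation des ondes amorties. In \emph{Algebraic and geometric methods in mathematical physics}, pages 73--109. Kluwer, 1996.

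\bibitem{MS} R. B. Melrose and J. Sj\"ostrand. Singularities of boundary value problems I, II. \emph{Comm. Pure Appl. Math.}, 31:593--617, 1978, and 35:129--168, 1982.

\bibitem{NK} L. V. Nguyen and L. Kunyansky. A dissipative time reversal technique for photoacoustic tomography in a cavity. \emph{SIAM J. Imaging Sci.}, 9:748--769, 2016.

\bibitem{Pal} B. Palacios. Photoacoustic tomography in attenuating media with partial data. arXiv:2101.08615, 2021.

\bibitem{RTW} K. Ramdani, M. Tucsnak and G. Weiss. Recovering the initial state of an infinite-dimensional system using observers. \emph{Automatica}, 46:1616--1625, 2010.

\bibitem{Sch} M. Schatzman. A class of nonlinear differential equations of second order in time. \emph{Nonlinear Anal.}, 2:355--373, 1978.

\bibitem{SU} P. Stefanov and G. Uhlmann. Thermoacoustic tomography with variable sound speed. \emph{Inverse Problems}, 25:075011, 2009.

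\bibitem{SY} P. Stefanov and Y. Yang. Multiwave tomography in a closed domain: averaged sharp time reversal. \emph{Inverse Problems}, 31:065007, 2015.

\bibitem{Tar} L. Tartar. $H$-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 115:193--230, 1990.

\bibitem{Tat} D. Tataru. Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem. \emph{Comm. Partial Differential Equations}, 20:855--884, 1995.

\bibitem{Tay} M. E. Taylor. \emph{Pseudodifferential operators and nonlinear PDE}. Birkh\"auser, 1991.

\bibitem{Wang} R. P. T. Wang. Sharp polynomial decay for waves damped from the boundary in cylindrical waveguides. arXiv:2105.06566, 2021.

\end{thebibliography}

\end{document}
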